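\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}[rem]{Example}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Isoperimetric inequalities for uniformly plurisubharmonic
potentials and complex uniformly convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in complex normed spaces the concentration inequality of
Gromov--Milman \cite{GM} and the isoperimetric inequality of Milman--Sodin
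\cite{MS} remain true when uniform convexity is weakened to its analytic
counterpart. In particular, the unit balls of all finite-dimensional
subspaces of complex $L_1$ and of the trace class satisfy, in their own
norms, the Gaussian-type isoperimetric inequality of the Euclidean ball. The
main tool is a transport--entropy inequality for circle-invariant measures
with a uniformly plurisubharmonic potential. It requires no convexity, and
yields Talagrand's inequality with the sharp constant under a lower bound on
the complex Hessian alone.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\CC^n$ be a pseudoconvex domain which contains the origin and
is \emph{circled}, that is, invariant under the rotations $z\mapsto e^{it}z$.
Let $\mu$ be a probability measure on $\Omega$ with density $\exp(-V)$, where
$V:\Omega\to\RR\cup\{-\infty\}$ is upper semi-continuous and circled:
$V(e^{it}z)=V(z)$.

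The usual route to dimension-free concentration for $\mu$ is to assume that
$V$ is uniformly convex along segments (cf.\ Maurey \cite{Maurey},
Bobkov--Ledoux \cite{BL}, E.~Milman--Sodin \cite{MS}). Here we replace
segments by discs. An \emph{analytic disc} in $\Omega$ is a map $\varphi$,
holomorphic near the closed unit disc, which sends that disc into $\Omega$.
We write
\[ \oint F(\varphi)=\frac1{2\pi}\int_0^{2\pi}F(\varphi(e^{it}))\,dt~. \]
Given a continuous circled function $\kappa:\CC^n\to\RR_+$ with $\kappa(0)=0$,
we ask that every analytic disc in $\Omega$ satisfy
\begin{equation}\label{upsh}
V(\varphi(0))+\oint\kappa(\varphi-\varphi(0))\le\oint V(\varphi)~.
\end{equation}

\begin{ex}
For $\kappa\equiv0$, (\ref{upsh}) says that $V$ is plurisubharmonic.
\end{ex}

\begin{ex}\label{ex:levi}
Let $\kappa(z)=|z|^2$, where $|\cdot|$ is the Euclidean norm. By Parseval's
identity, (\ref{upsh}) holds iff $V-|z|^2$ is plurisubharmonic. For smooth $V$
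this means $(\partial_j\bar\partial_kV)\ge\mathrm{Id}$, which puts no lower
bound on the real Hessian.
\end{ex}

\begin{ex}
If $\Omega$ and $V$ are convex, and $V(x)$ exceeds its tangent plane at $y$ by at
least $\kappa(x-y)$, then (\ref{upsh}) holds. The converse is far from true. On
any complex subspace of $L_1$, the function $V=\norm{\cdot}_1^2$ satisfies
(\ref{upsh}) with $\kappa=\frac14\norm{\cdot}_1^2$ (Lemma~\ref{lem:lattice}),
although it may be constant on long segments.
\end{ex}

\begin{rem}
Some symmetry has to be assumed. On $\CC$, the potentials
$2(\re z)^2+\eps(\operatorname{Im}z)^2$ satisfy the condition of
Example~\ref{ex:levi}, and the corresponding measures spread out as
$\eps\to0$. For the unit ball of a complex norm the symmetry is automatic. No
symmetry will be imposed on the sets and test measures in our inequalities.
\end{rem}

\setcounter{subsection}{-1}
\subsection{Conventions}

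All sets and measures are Borel, and $c,C$ stand for positive universal
constants. We abbreviate ``plurisubharmonic'' to ``psh''. For a set $A$ in a
normed space, $A_\eps$ is its open $\eps$-neighbourhood, and
\[
\mu^+(A)=\liminf_{\eps\to0}\frac{\mu(A_\eps)-\mu(A)}{\eps}~,\qquad
\widetilde{\mu(A)}=\min(\mu(A),1-\mu(A))~.
\]
In isoperimetric inequalities we assume $\widetilde{\mu(A)}>0$. We write
$\mu_A=\mu|_A/\mu(A)$, and $H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ for the
relative entropy, so that $H(\mu_A|\mu)=\log 1/\mu(A)$. For a cost
$k(x,y)\ge0$,
\[ \mathcal T_k(\nu,\mu)=\inf\EE\,k(Y,Z)~, \]
the infimum being over all couplings of $Y\sim\nu$ and $Z\sim\mu$. A function
$\kappa$ of one variable is identified with the cost $\kappa(x-y)$.

\subsection{Transport and isoperimetric inequalities}

Talagrand \cite{Tal} proved that for the Gaussian measure the quadratic
transport cost is dominated by the entropy. This was extended to uniformly
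convex potentials by Otto--Villani \cite{OV} and, for general norms, by
Bobkov--Ledoux \cite{BL}. Our first result is the complex counterpart.

\begin{thm}\label{thm:transport}
If $V$ satisfies (\ref{upsh}), then
\[ \mathcal T_\kappa(\nu,\mu)\le H(\nu|\mu) \]
for every probability measure $\nu$ on $\Omega$.
\end{thm}

\begin{cor}\label{cor:T2}
Let $d\mu=\exp(-|z|^2-W(z))\,\mathbf 1_\Omega(z)\,dz$ be a probability measure,
with $W$ circled and psh. Then
$\mathcal T_{|\cdot|^2}(\nu,\mu)\le H(\nu|\mu)$ for every $\nu$.
\end{cor}

The constant is that of the Gaussian measure, for which translates give
equality.

\begin{ex}
The corollary applies to the complex Gaussian measure conditioned on
$\{|P_1|<\eps_1,\dots,|P_m|<\eps_m\}$, for arbitrary homogeneous polynomials
$P_j$ of positive degree. It also applies to tuples of complex matrices with
potential
\[ \sum_j\norm{Z_j}_{HS}^2+\beta\sum_{j<k}\norm{Z_jZ_k-Z_kZ_j}_{HS}^2~, \]
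for every $\beta\ge0$. Such measures are in general not log-concave.
\end{ex}

When convexity is present as well, even if it is not uniform, we obtain an
isoperimetric inequality of the same shape as \cite[Theorem 1.1]{MS}.

\begin{thm}\label{thm:isop}
Let $\norm{\cdot}$ be a complex norm, and let $\delta:\RR_+\to\RR_+$ be continuous,
with $\delta(t)/t$ positive and non-decreasing for $t>0$. Suppose that $\Omega$
and $V$ are convex, and that (\ref{upsh}) holds with
$\kappa=\delta(\norm{\cdot})$. Then for every $A\subset\CC^n$,
\[
\mu^+(A)\ge c\,\frac{\widetilde{\mu(A)}\log\frac1{\widetilde{\mu(A)}}}
{\delta^{-1}\Big(\log\frac1{\widetilde{\mu(A)}}\Big)}~.
\]
\end{thm}

\begin{rem}
Convexity cannot be omitted here. On $\CC$, the density proportional to
$|z|^{2a-2}e^{-|z|^2}$, $0<a<1$, is covered by Corollary~\ref{cor:T2}. The set
$\{|z|\ge1\}$ has both measure and boundary measure of order $a$ as $a\to0$,
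whereas the theorem would require boundary measure
$c\,a\sqrt{\log 1/a}$.
\end{rem}

\subsection{Application: Complex uniformly convex bodies}

Let $X$ be an $n$-dimensional normed space, $K$ its open unit ball, and
$\lambda$ the uniform probability measure on $K$. Denote by
\[ \delta_X(\eps)=\inf\Big\{1-\Big\Vert\frac{x+y}2\Big\Vert\,;\
\norm x,\norm y\le1,\ \norm{x-y}\ge\eps\Big\} \]
the modulus of convexity. The first inequality below is from \cite{GM}, in the
form given in \cite{ABV}; the second one is from \cite{MS}.

\begin{thm*}[Gromov--Milman; Milman--Sodin]
For a uniformly convex space of real dimension $n$ and every $A\subset X$,
\[
1-\lambda(A_\eps)\le\frac{e^{-2n\delta_X(\eps)}}{\lambda(A)}~,\qquad
\lambda^+(A)\ge c\,C_{n,\delta}\,
\frac{\widetilde{\lambda(A)}\log\frac1{\widetilde{\lambda(A)}}}
{\delta_X^{-1}\Big(\frac1{2n}\log\frac1{\widetilde{\lambda(A)}}\Big)}~,
\]
where $C_{n,\delta}\le1$ is an explicit factor depending on $n$ and $\delta_X$.
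\end{thm*}

This says nothing about $\ell_1^n$. Yet the ball of $\ell_1^n$ is as concentrated
as the Euclidean one (Arias-de-Reyna--Villa \cite{AV}; see also
\cite{SZ,Sodin}). The proofs of this fact rest on independent coordinates,
and so do not pass to subspaces or to matrices. We show that in the complex
case there is a geometric explanation, which does.

\subsubsection{The analytic modulus}

From now on $X=(\CC^n,\norm{\cdot})$ is a complex normed space. For $\eta>0$, set
\begin{equation}\label{rho}
\rho_X(\eta)=\sup\Big\{\oint\norm{\varphi-\varphi(0)}\,;\
\varphi\text{ an analytic disc in }K,\ \norm{\varphi(0)}\ge1-\eta\Big\}~.
\end{equation}
This is the inverse of a modulus of analytic (or Hardy) convexity; such moduli
were studied by Xu \cite{Xu} and by Haagerup--Pisier \cite{HP}. It can only
decrease on passing to a subspace. Our main geometric result is the following.

\begin{thm}\label{thm:body}
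For every $n$-dimensional complex normed space $X$ and every $A\subset X$,
\begin{equation}\label{eq:body}
\lambda^+(A)\ge c\,
\frac{\widetilde{\lambda(A)}\log\frac1{\widetilde{\lambda(A)}}}
{\rho_X\Big(\frac1n\log\frac1{\widetilde{\lambda(A)}}\Big)}~.
\end{equation}
Moreover, for $p\ge\log2$, any two sets of measure at least $e^{-p}$ are at
distance at most $50\rho_X(p/n)$.
\end{thm}

\begin{rem}
If $\delta_X(\eps)\ge\eta$, then $\rho_X(\eta)\le2\eps$. Indeed, for a disc as in
(\ref{rho}) with centre $x$,
\[ 1-\eta\le\norm x\le\oint\Big\Vert\frac{\varphi+x}2\Big\Vert
\le1-\oint\delta_X(\norm{\varphi-x})~, \]
and $t\le\eps+\eps\,\delta_X(t)/\delta_X(\eps)$ because $\delta_X(t)/t$ is
non-decreasing. Thus, for complex norms, Theorem~\ref{thm:body} contains the
theorem quoted above up to universal constants.
\end{rem}

\subsubsection{The trace class and lattices}

Recall that a Banach lattice of functions is \emph{$q$-concave with constant
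one} if $(\sum\norm{f_j}^q)^{1/q}\le\Vert(\sum|f_j|^q)^{1/q}\Vert$ for all finite
families. For instance, $L_r$ has this property whenever $1\le r\le q$.

\begin{cor}\label{cor:examples}
Let $X$ be an $n$-dimensional subspace of either
\begin{enumerate}
\item the complex trace class, or any predual of a von Neumann algebra; in
this case put $q=2$; or
\item a complex function lattice, $q$-concave with constant one,
$2\le q<\infty$.
\end{enumerate}
Then for every $A\subset X$,
\begin{equation}\label{eq:q}
\lambda^+(A)\ge c\,n^{1/q}\,\widetilde{\lambda(A)}\,
\log^{1-1/q}\frac1{\widetilde{\lambda(A)}}~.
\end{equation}
\end{cor}

This is the bound of \cite{MS} for $q$-uniformly convex spaces. Coordinate
half-spaces in $\ell_q^n$ show that it is of the right order for
$\widetilde{\lambda(A)}\ge e^{-n}$.

Let us say that a Banach space has the \emph{L\'evy property} if, for each
$\eps>0$, $\lambda(A_\eps)\to1$ as $n\to\infty$, uniformly over its
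$n$-dimensional subspaces and over sets with $\lambda(A)\ge1/2$. The
Gromov--Milman theorem provides an equivalent norm with this property on every
superreflexive space. For lattices we can identify the exact condition.

\begin{cor}\label{cor:cotype}
A complex Banach function lattice admits an equivalent norm with the L\'evy
property if and only if it has finite cotype.
\end{cor}

For real spaces, the radial maps of \cite{MS} give an isomorphic statement.

\begin{cor}\label{cor:real}
Let $E$ be an $n$-dimensional subspace of the real trace class $(q=2)$, or of
a real function lattice which is $q$-concave with constant one, $q\ge2$. There
is a norm $\norm{\cdot}'$ on $E$, with
$\norm{\cdot}\le\norm{\cdot}'\le4\norm{\cdot}$, for which (\ref{eq:q}) holds.
\end{cor}

\subsubsection{Globevnik's modulus}

The original notion of complex uniform convexity, due to Globevnik \cite{Glob}
(see also \cite{DGT}), involves only affine discs. Let
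\[ \omega_X(\eta)=\sup\{\norm h\,;\ \norm x\ge1-\eta,\
x+\zeta h\in K\text{ for all }|\zeta|\le1\}\le\rho_X(\eta)~. \]
A space is \emph{uniformly c-convex} if $\omega_X(\eta)\to0$ as $\eta\to0$.

\begin{thm}\label{thm:glob}
For every $n$-dimensional complex normed space $X$ and every $A\subset X$,
\[ \lambda^+(A)\ge\frac{c}{\omega_X(1/n)}\,\widetilde{\lambda(A)}~. \]
In particular, every uniformly c-convex Banach space has the L\'evy property.
\end{thm}

\begin{rem}
This is the only one of our results that uses the recent solution of the
Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{BKL}. We do not know
whether $\rho_X$ may be replaced by $\omega_X$ in (\ref{eq:body}) for small
sets. The corresponding tail bound for half-spaces is (\ref{eq:halfspace})
below.
\end{rem}

\subsubsection{Non-convex balls}

The concentration part of the argument does not need $K$ to be convex.

\begin{thm}\label{thm:Lr}
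Let $0<r<1$, and let $\lambda$ be the uniform measure on the unit ball of an
$n$-dimensional subspace of complex $L_r$. If $\lambda(A)\ge1/2$, then
\[ 1-\lambda(A_\eps)\le\exp(-c_r\,n\eps^2)~, \]
where $A_\eps$ refers to the quasi-norm of $L_r$, and $c_r>0$ depends only on $r$.
\end{thm}

\subsection{Connection to other approaches}

\subsubsection{Complex Brunn--Minkowski theory}

Theorem~\ref{thm:transport} rests on Berndtsson's complex version of
Pr\'ekopa's theorem \cite{Ber98,Ber06}, which was brought into convex geometry
by Cordero-Erausquin \cite{CE02}. Its infinitesimal form, H\"ormander's
estimate, is known to play the role of the Brascamp--Lieb variance inequality;
see Cordero-Erausquin--Klartag \cite{CK}. That Pr\'ekopa-type inequalities imply
concentration is an idea of Maurey \cite{Maurey}, developed in \cite{BL}.
Berndtsson's theorem has been applied along curves of potentials to prove
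Moser--Trudinger inequalities by Berman--Berndtsson \cite{BB}.

The argument of \cite{Maurey,BL} uses the Pr\'ekopa--Leindler inequality, which
accepts arbitrary functions, while Berndtsson's theorem accepts only circled
psh ones. We overcome the second restriction by taking envelopes of psh
supporting functions, and the first by passing to a high tensor power, in the
spirit of Gozlan \cite{Gozlan}.

\subsubsection{General log-concave measures}

The KLS theorem reduces Cheeger's inequality, in any norm, to an estimate for
linear functionals. It does not give the logarithmic factor in (\ref{eq:q}).
Nor does the logarithmic Sobolev inequality for subgaussian log-concave
measures announced in \cite{OAI}, since the ball of $\ell_1^n$ is not
uniformly subgaussian. A reduction to linear functionals for all norms and all
volumes is predicted by the infimum convolution conjecture of
Lata\l a--Wojtaszczyk \cite{LW}, which to our knowledge is open.
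Corollary~\ref{cor:T2} and Theorem~\ref{thm:Lr} lie outside the log-concave
setting altogether.

\section{A Transport Inequality}\label{sec:transport}

\subsection{Supporting functions}

We need two results from pluripotential theory. The first is in \cite{Ber98}.
It also follows from \cite[Theorem 1.1]{Ber06}, since for a circled weight the
weighted Bergman kernel at the origin is the reciprocal of the total mass.

\begin{thm*}[Berndtsson]
Let $\Omega$ be a circled pseudoconvex domain containing the origin, and let
$\Phi(\tau,x)$ be psh on $\CC\times\Omega$ and circled in $x$. Then
$\tau\mapsto-\log\int_\Omega e^{-\Phi(\tau,x)}dx$ is subharmonic or
identically $-\infty$.
\end{thm*}

The second is due to Poletsky \cite{Pol}; see also Bu--Schachermayer \cite{BS}.

\begin{thm*}[Poletsky]
If $u$ is upper semi-continuous on a domain $\Omega\subset\CC^n$, then
\[ \widehat u(x)=\inf\Big\{\oint u(\varphi)\,;\
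\varphi\text{ an analytic disc in }\Omega,\ \varphi(0)=x\Big\} \]
is psh or identically $-\infty$.
\end{thm*}

Constant discs show that $\widehat u\le u$. For use in
Section~\ref{sec:bodies}, we allow a general continuous cost
$k:\Omega\times\Omega\to\RR_+$ with $k(e^{it}x,e^{it}y)=k(x,y)$.

\begin{dfn*}
A \emph{supporting pair} for $V$ consists of a point $y\in\Omega$ and a psh
function $\psi$ on $\Omega$ such that
\[ \psi(y)=V(y)>-\infty\qquad\text{and}\qquad\psi\le V-k(\cdot,y)~. \]
We call $V$ \emph{$k$-supported} if every $y$ with $V(y)>-\infty$ belongs to a
supporting pair.
\end{dfn*}

If $V$ satisfies (\ref{upsh}), then it is $\kappa$-supported. Indeed, for
$u=V-\kappa(\cdot-y)$, condition (\ref{upsh}) states that $\widehat u(y)\ge V(y)$,
so we may take $\psi=\widehat u$. Theorem~\ref{thm:transport} is therefore a
consequence of the next proposition.

\begin{prop}\label{prop:main}
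Let $V$ be circled, psh and $k$-supported, and suppose that $d\mu=e^{-V}dx$ is a
probability measure on $\Omega$. For bounded continuous $g:\Omega\to\RR$, put
$Qg(x)=\inf_{y\in\Omega}\{g(y)+k(x,y)\}$. Then
\begin{equation}\label{eq:dual}
\log\int e^{Qg}\,d\mu\le\int g\,d\mu~.
\end{equation}
Consequently, $\mathcal T_k(\nu,\mu)\le H(\nu|\mu)$ for every $\nu$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:main}}

\noindent{\bf Step 1}: Circled functions $g$.
\medskip

For $t\in\RR$, define
\[ \Phi_t(x)=\sup\{\psi(x)-t\,g(y)\,;\ (y,\psi)\text{ a supporting pair}\}~. \]
Using a pair with $y=x$ for the lower bound, and the definition of a pair for
the upper ones, we see that
\begin{equation}\label{eq:Phi}
V-tg\le\Phi_t\le V+|t|\norm g_\infty~,\qquad\Phi_1\le V-Qg~.
\end{equation}
Rotations permute the supporting pairs and preserve $g$, hence each $\Phi_t$ is
circled.

The functions $(\tau,x)\mapsto\psi(x)-g(y)\re\tau$ are psh on $\CC\times\Omega$,
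and locally uniformly bounded above. Therefore the upper semi-continuous
regularisation $\Phi^*$ of $(\tau,x)\mapsto\Phi_{\re\tau}(x)$ is psh. Since
$\Phi_t\le\Phi_s+|t-s|\norm g_\infty$, the function $\Phi^*(\tau,\cdot)$ is the
regularisation of $\Phi_{\re\tau}$ in the variable $x$ alone. A supremum of
psh functions which is locally bounded above agrees with its regularisation
almost everywhere. Thus Berndtsson's theorem, applied to $\Phi^*$, shows that
$\tau\mapsto F(\re\tau)$ is subharmonic, where
\[ F(t)=-\log\int_\Omega e^{-\Phi_t}dx~. \]
In other words, $F$ is convex. By (\ref{eq:Phi}), $F$ is finite, $F(0)=0$, and for
$0<t\le1$
\[
\log\int e^{Qg}d\mu\le-F(1)\le-\frac{F(t)}t\le\frac1t\log\int e^{tg}d\mu~.
\]
Letting $t\to0$ yields (\ref{eq:dual}).

\medskip
\noindent{\bf Step 2}: General functions $g$.
\medskip

The domain $\Omega^N$ is circled and pseudoconvex. Adding up supporting
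functions, we see that the potential $\sum_jV(x_j)$ of $\mu^{\otimes N}$ is
supported with respect to the cost $\sum_jk(x_j,y_j)$. The function
\[ G(y_1,\dots,y_N)=\max_{t}\sum_{j=1}^Ng(e^{it}y_j) \]
is bounded, continuous and circled. As $G(y)\ge\sum_jg(y_j)$, we have
$QG(x)\ge\sum_jQg(x_j)$. Step 1 on $\Omega^N$ now gives
\[
\log\int e^{Qg}d\mu\le\frac1N\int G\,d\mu^{\otimes N}
=\EE\max_t\frac1N\sum_{j=1}^Ng(e^{it}Z_j)~,
\]
where the $Z_j$ are independent with law $\mu$. The functions
$t\mapsto g(e^{it}Z_j)$ are independent, identically distributed, bounded random
elements of $C[0,2\pi]$. Because $\mu$ is circled, their mean is the constant
function $\int g\,d\mu$. By the law of large numbers in a separable Banach
space, the right-hand side tends to $\int g\,d\mu$ as $N\to\infty$.

\medskip
\noindent{\bf Step 3}: Duality.
\medskip

By (\ref{eq:dual}) and the entropy inequality
\begin{equation}\label{eq:gibbs}
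\int f\,d\nu\le H(\nu|\mu)+\log\int e^fd\mu~,
\end{equation}
we have $\int Qg\,d\nu-\int g\,d\mu\le H(\nu|\mu)$. The supremum of the left-hand
side over $g$ equals $\mathcal T_k(\nu,\mu)$ by Kantorovich duality
\cite[Theorem 5.10]{Villani}. \qed

\section{From Transport to Isoperimetry}

E.~Milman \cite{EM} showed that concentration implies isoperimetry on weighted
Riemannian manifolds of non-negative curvature. We need the analogous
statement for an arbitrary norm, and prove it with McCann's displacement
interpolation \cite{McCann}.

\begin{prop}\label{prop:isop}
Let $\mu$ be a probability measure with log-concave density on a normed space
$(\RR^m,\norm{\cdot})$, and let $p\ge\log2$, $w>0$. Assume that
\[ \mathcal T_{\norm{\cdot}}(\mu_B,\mu)\le w
\quad\text{whenever}\quad\mu(B)\ge e^{-2p}~. \]
Then $\mu^+(A)\ge pe^{-p}/(400w)$ for every $A$ with $\widetilde{\mu(A)}=e^{-p}$.
\end{prop}

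\subsection{Interpolation with bounded displacement}

We recall the following facts; see Gangbo--McCann \cite{GMc},
Cordero-Erausquin \cite{CE04}, and \cite[Chapters 10--11]{Villani}. Let
$\nu_0,\nu_1$ be compactly supported probability measures with densities
$\varrho_0,\varrho_1$, and let $h$ be a smooth function on $\RR^m$ with Hessian
bounded below by a positive multiple of the identity. The optimal coupling for
the cost $h(y-x)$ is given by a map $T$. On a set of full $\nu_0$-measure, $T$ is
differentiable (relative to that set), $\nabla T$ has non-negative real
eigenvalues, $\varrho_0=(\varrho_1\circ T)\det\nabla T$, and
\begin{equation}\label{eq:monotone}
h(Tx-x)+h(Tx'-x')\le h(Tx-x')+h(Tx'-x)~.
\end{equation}

\begin{lem}\label{lem:interp}
Let $\mu$ have a log-concave density, and let $B$ be compact, $b=\mu(B)>0$.
Suppose that $\nu\ll\mu$ can be coupled with $\mu_B$ so that the two points are
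almost surely at distance at most $r$. Then for $0<s<1$,
\[ \mu(B_{2sr})\ge b^{1-s}\exp(-sH(\nu|\mu))~. \]
\end{lem}

\begin{proof}
Let $h_0$ be the convolution of $(\norm z-3r/2)_+$ with a smooth probability
density supported in $\{\norm z\le r/4\}$, and let $h(z)=h_0(z)+|z|^2/j$. Let $T$
be the optimal map from $\mu_B$ to $\nu$. The function $h_0$ vanishes for
$\norm z\le r$, so the optimal cost tends to zero as $j\to\infty$. Since
$h_0\ge r/4$ for $\norm z\ge2r$, the set
\[ S=\{x\in B\,;\ \norm{Tx-x}<2r\} \]
satisfies $\mu_B(S)\to1$. We discard from $S$ the null set where the facts
above fail.

The map $T_sx=(1-s)x+sTx$ sends $S$ into $B_{2sr}$, and is injective there.
Indeed, suppose $T_sx=T_sx'$ with $x\ne x'$. Then $v=Tx-x$ and $v'=Tx'-x'$ are
distinct, and
\[ Tx-x'=(1-s)v+sv'~,\qquad Tx'-x=sv+(1-s)v'~. \]
This contradicts (\ref{eq:monotone}), as $h$ is strictly convex.

Write $e^{-U}$ for the density of $\mu$, and $f=d\nu/d\mu$. The convexity of $U$,
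the arithmetic-geometric mean inequality for the eigenvalues, and the Jacobian
equation give
\[
e^{-U(T_sx)}\det\nabla T_s(x)
\ge e^{-(1-s)U(x)}\big(e^{-U(Tx)}\det\nabla T(x)\big)^s
=\frac{e^{-U(x)}}{(b\,f(Tx))^{s}}~.
\]
By the area formula,
\[ \mu(B_{2sr})\ge b^{1-s}\int_Sf(Tx)^{-s}\,d\mu_B(x)~. \]
The law of the integrand under $\mu_B$ does not depend on $j$, and its mean
$\int f^{-s}d\nu=\int f^{1-s}d\mu$ is finite. Hence the integral tends to
$\int f^{-s}d\nu$ as $j\to\infty$. By Jensen's inequality, this is at least
$\exp(-sH(\nu|\mu))$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:isop} and Theorem \ref{thm:isop}}

\begin{proof}[Proof of Proposition \ref{prop:isop}]
Let $B$ be compact, with $b=\mu(B)\in(e^{-2p},1/2]$. Couple $Y\sim\mu_B$ and
$Z\sim\mu$ so that $\EE\norm{Y-Z}\le w$, and put $r=100w$. The event
$\{\norm{Y-Z}>r\}$ has probability $\eta\le1/100$. Let $Z'=Y$ on this event and
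$Z'=Z$ off it, so that $\norm{Y-Z'}\le r$.

The law $\nu$ of $Z'$ is a mixture, with weights $1-\eta$ and $\eta$, of two
measures whose densities with respect to $\mu$ are at most $1/(1-\eta)$ and
$1/(\eta b)$. By the convexity of entropy,
\[
H(\nu|\mu)\le(1-\eta)\log\frac1{1-\eta}+\eta\log\frac1{\eta b}
\le0.06+\frac1{100}\log\frac1b\le\frac12\log\frac1b~.
\]
Lemma~\ref{lem:interp} gives $\mu(B_{2sr})\ge b^{1-s/2}$, whence
\begin{equation}\label{eq:growth}
\mu(B_\eps)-\mu(B)\ge\frac{\eps}{400w}\,b\log\frac1b~,\qquad0<\eps<200w~.
\end{equation}
By inner regularity, (\ref{eq:growth}) extends to all sets with measure in
$(e^{-2p},1/2]$. This settles the case $\mu(A)\le1/2$.

Now let $\mu(A)>1/2$. We may assume that $\mu(A_\eps)\to\mu(A)$ as $\eps\to0$, since
otherwise $\mu^+(A)=\infty$. Let $B$ be the complement of $A_\eps$. Then
$\mu(B)\to e^{-p}$, and $B_\eps$ is disjoint from $A$, so that
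$\mu(A_\eps)-\mu(A)\ge\mu(B_\eps)-\mu(B)$. It remains to apply (\ref{eq:growth}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isop}]
Let $p=\log1/\widetilde{\mu(A)}$. As $\delta(t)/t$ is non-decreasing,
$t\le\delta^{-1}(p)(1+\delta(t)/p)$ for all $t\ge0$. If $\mu(B)\ge e^{-2p}$,
Theorem~\ref{thm:transport} gives $\mathcal T_\kappa(\mu_B,\mu)\le2p$. Thus
Proposition~\ref{prop:isop} applies with $w=3\delta^{-1}(p)$.
\end{proof}

\section{Complex Uniformly Convex Bodies}\label{sec:bodies}

The potential of $\lambda$ is constant, so Theorem~\ref{thm:transport} cannot be
applied to it directly. In \cite{BL,MS} the corresponding difficulty is resolved
by an auxiliary measure and a Lipschitz map. We construct instead an auxiliary
measure on $K$ itself, whose entropy with respect to $\lambda$ is small.

\subsection{An auxiliary measure}

In this subsection $\norm{\cdot}$ need not be convex. It may be any continuous
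function on $\CC^n$, positive off the origin, such that
$\norm{\zeta x}=|\zeta|\norm x$ and $K=\{\norm x<1\}$ is pseudoconvex.

\begin{prop}\label{prop:ball}
Let $p\ge\log2$, and let $d$ be a continuous pseudo-metric on $\overline K$ with
$d(e^{it}x,e^{it}y)=d(x,y)$. Assume that every analytic disc in $K$ satisfies
\begin{equation}\label{eq:disc}
\oint d(\varphi,\varphi(0))\le p+n(1-\norm{\varphi(0)})~.
\end{equation}
Then for every probability measure $\nu$ on $K$,
\begin{equation}\label{eq:ball}
\mathcal T_d(\nu,\lambda)\le2H(\nu|\lambda)+23p~.
\end{equation}
In particular, two sets of measure at least $e^{-p}$ are at $d$-distance at
most $50p$.
\end{prop}

\begin{proof}
Put $D(x)=p+n(1-\norm x)$. Under $\lambda$, the variable $\norm x$ has density
$2nt^{2n-1}$ on $[0,1]$. Since $e^{1-t}\le1/t$,
\begin{equation}\label{eq:D}
\int e^Dd\lambda\le2e^p~,\qquad\int e^{3D/2}d\lambda\le4e^{3p/2}~.
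\end{equation}

For $y\in\overline K$, let $u_y$ be the Poletsky envelope of $-d(\cdot,y)$ on $K$.
It is psh, $u_y\le-d(\cdot,y)$, and $|u_y-u_{y'}|\le d(y,y')$. By (\ref{eq:disc}),
$u_y(y)\ge-D(y)$ for $y\in K$. Define
\[ V=\max_{y\in\overline K}u_y~. \]
The maximum is attained by compactness. The function $V$ is a uniform limit of
maxima over finite sets, hence it is psh. It is also circled, and
$-D\le V\le0$.

We claim that $V$ is $k$-supported for
\[ k(x,x_0)=\big(d(x,x_0)-D(x)-D(x_0)\big)_+~. \]
Given $x_0\in K$, choose $y$ with $u_y(x_0)=V(x_0)$. Then
$d(x_0,y)\le-V(x_0)\le D(x_0)$, and so for every $x\in K$
\[ u_y(x)\le-d(x,y)\le D(x_0)-d(x,x_0)\le V(x)+D(x)+D(x_0)-d(x,x_0)~. \]
Together with $u_y\le V$, this shows that $(x_0,u_y)$ is a supporting pair.

Let $d\mu=Z^{-1}e^{-V}d\lambda$ be the normalised measure; by (\ref{eq:D}),
$1\le Z\le2e^p$. Write $H=H(\nu|\lambda)$. Proposition~\ref{prop:main} yields
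\[ \mathcal T_k(\nu,\mu)\le H(\nu|\mu)=H+\int V\,d\nu+\log Z\le H+p+\log2~. \]
By (\ref{eq:gibbs}) and (\ref{eq:D}), $\int D\,d\nu\le H+p+\log2$. In the same
way, since $H(\mu|\lambda)\le\int D\,d\mu$,
\[ \frac32\int D\,d\mu\le\int D\,d\mu+\frac32p+\log4~, \]
that is, $\int D\,d\mu\le3p+4\log2$. As $d(x,y)\le k(x,y)+D(x)+D(y)$, these three
bounds add up to
\[ \mathcal T_d(\nu,\mu)\le2H+5p+6\log2\le2H+11p~. \]
Applying this to $\nu$ and to $\lambda$, we obtain (\ref{eq:ball}) from the
triangle inequality. Finally, the $d$-distance between two sets $A,B$ is at most
$\mathcal T_d(\lambda_A,\lambda)+\mathcal T_d(\lambda_B,\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:body}}

We return to a norm $\norm{\cdot}$.

\begin{lem}\label{lem:scale}
For $x\in K$ and $\eta>0$,
\[ \rho_X(1-\norm x)\le\rho_X(\eta)\Big(1+\frac{1-\norm x}\eta\Big)~, \]
and the same holds for $\omega_X$.
\end{lem}

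\begin{proof}
By monotonicity we may assume that $s=\eta/(1-\norm x)<1$. Let $\varphi$ be a disc
in $K$ with $\norm{\varphi(0)}\ge\norm x$, and write
$\varphi(0)=\norm{\varphi(0)}e$ with $\norm e=1$. The disc $(1-s)e+s\varphi$ lies in
$K$, and its centre has norm at least $1-\eta$. Hence
$s\oint\norm{\varphi-\varphi(0)}\le\rho_X(\eta)$. This operation preserves affine
discs.
\end{proof}

Let $p\ge\log2$ and $\rho=\rho_X(p/n)>0$. By the lemma, the metric
$d(x,y)=p\norm{x-y}/\rho$ satisfies (\ref{eq:disc}). The last assertion of
Proposition~\ref{prop:ball} is then the second assertion of the theorem.
Moreover, (\ref{eq:ball}) gives
\[ \mathcal T_{\norm{\cdot}}(\lambda_B,\lambda)\le27\rho
\quad\text{whenever}\quad\lambda(B)\ge e^{-2p}~. \]
Taking $p=\log1/\widetilde{\lambda(A)}$ and applying Proposition~\ref{prop:isop}, we
arrive at (\ref{eq:body}). \qed

\subsection{Proof of Theorem \ref{thm:glob}}

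If the boundary of a convex domain contains an analytic disc, it contains an
affine one (Fu--Straube \cite{FS}). The next lemma is a dimension-free
quantitative statement of this kind.

\begin{lem}\label{lem:weak}
Let $\varphi$ be an analytic disc in $K$ with centre $x$, and let $\theta$ be a
complex linear functional of norm at most one. Then for $t>0$,
\[ \oint\mathbf 1\{|\theta(\varphi-x)|>t\}\le\frac{2\,\omega_X(1-\norm x)}t~. \]
\end{lem}

\begin{proof}
Run a planar Brownian motion from the origin until it reaches either the unit
circle or the set $\{|\theta(\varphi-x)|\ge t\}$. Let $M$ be the value of
$\varphi-x$ at the final point, and let $s=\theta(M)/t$. Then $|s|\le1$, and
$\EE|s|^2$ is at least the left-hand side above. Holomorphic functions of
Brownian motion are martingales, so $\EE M=0$, $\EE s=0$ and $\EE\,sM=0$.

For $|\zeta|\le1$, the weight $1+\re(\zeta\bar s)$ is non-negative and has mean
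one. By convexity, $K$ contains the point
\[ \EE\,(1+\re(\zeta\bar s))(x+M)=x+\tfrac12\zeta\,\EE\,\bar sM~. \]
Therefore
$t\,\EE|s|^2=\theta(\EE\,\bar sM)\le\norm{\EE\,\bar sM}\le2\omega_X(1-\norm x)$.
\end{proof}

Fix $\theta$ as in the lemma and $p\ge\log2$. Put $\omega=\omega_X(p/n)>0$ and
$L=400$. By Lemmata~\ref{lem:scale} and \ref{lem:weak},
\[
\oint\min(|\theta(\varphi-x)|,2L\omega)
\le\Big(1+\frac{n(1-\norm x)}p\Big)\int_0^{2L\omega}\min\Big(1,\frac{2\omega}t\Big)dt~,
\]
and the last integral equals $2\omega(1+\log L)$. So (\ref{eq:disc}) holds for the
pseudo-metric
\[ d(x,y)=\frac{p\,\min(|\theta(x-y)|,2L\omega)}{2\omega(1+\log L)}~. \]
The sets $\{\re\theta\ge L\omega\}$ and $\{\re\theta\le-L\omega\}$ have equal
measure, and between them $d=pL/(1+\log L)>50p$. By Proposition~\ref{prop:ball},
\begin{equation}\label{eq:halfspace}
\lambda\{\re\theta\ge400\,\omega_X(p/n)\}<e^{-p}~.
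\end{equation}

Take $p=2$; by Lemma~\ref{lem:scale}, $\omega_X(2/n)\le3\omega_X(1/n)$. Since
$2e^{-2}<1/3$, Borell's lemma \cite{Borell} shows that the standard deviation of
$\re\theta$ is at most $C\omega_X(1/n)$. Every real functional of norm at most
one is of the form $\re\theta$. Hence, if $\Sigma$ is the real covariance matrix
of $\lambda$,
\begin{equation}\label{eq:cov}
\norm z\le C\,\omega_X(1/n)\,|\Sigma^{-1/2}z|~.
\end{equation}
We now use the following theorem of \cite{BKL}, whose proof builds on a
criterion of Song and Zhang; see also \cite{BK}.

\begin{thm*}[Bizeul--Klartag--Lehec]
The uniform measure $\lambda$ on a convex body with identity covariance
satisfies $\lambda^+(A)\ge c\,\widetilde{\lambda(A)}$ in the Euclidean norm.
\end{thm*}

Applied in the norm $|\Sigma^{-1/2}\cdot|$ and combined with (\ref{eq:cov}), it
gives the inequality of Theorem~\ref{thm:glob}. Integrating that inequality, we
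get $1-\lambda(A_\eps)\le\exp(-c\eps/\omega_X(1/n))$ for $\lambda(A)\ge1/2$. As
$\omega$ can only decrease on subspaces, the L\'evy property follows. \qed

\section{Examples}

\subsection{The trace class and lattices}

Haagerup and Pisier \cite{HP} proved that analytic discs in the predual of a von
Neumann algebra satisfy
\[ \norm{\varphi(0)}^2+\frac12\Big(\oint\norm{\varphi-\varphi(0)}\Big)^2
\le\Big(\oint\norm\varphi\Big)^2~. \]
Thus $\rho_X(\eta)\le2\sqrt\eta$ for all its subspaces.

For completeness, here is their argument for this bound in the case of
matrices. Let $\varphi$ be a disc in the open unit ball of the trace norm. By the
Wiener--Masani theorem \cite{WM}, $|\varphi|+\eps\,\mathrm{Id}=G^*G$ on the circle,
with $G$ and $G^{-1}$ bounded and analytic. Put $F=\varphi G^{-1}$. For small
$\eps$, both $F$ and $G$ have Hilbert--Schmidt norm at most one. Since
$\varphi=FG$,
\[\begin{split}
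\oint\norm{\varphi-\varphi(0)}_1^2
&\le2\oint\big(\norm{F-F(0)}_{HS}^2+\norm{G-G(0)}_{HS}^2\big)\\
&\le2\big(2-\norm{F(0)}_{HS}^2-\norm{G(0)}_{HS}^2\big)
\le4\big(1-\norm{\varphi(0)}_1\big)~.
\end{split}\]

The analytic convexity of $q$-concave lattices is also known (cf.\
\cite{DGT,Xu}). We give a direct proof, with a constant suited to our purpose.

\begin{lem}\label{lem:lattice}
Let $\varphi$ be an analytic disc in a finite-dimensional subspace of a complex
function lattice which is $q$-concave with constant one, $q\ge2$. Then
\[ \norm{\varphi(0)}^q+2\cdot8^{-q/2}\oint\norm{\varphi-\varphi(0)}^q
\le\oint\norm\varphi^q~. \]
In particular, $\rho_X(\eta)\le\sqrt8\,(q\eta/2)^{1/q}\le4\eta^{1/q}$.
\end{lem}

\begin{proof}
For $z,w\in\CC$, let $m(z,w)=\frac14|z+w|+\frac12|zw|^{1/2}$. This function is
subharmonic in $z$, $m(w,w)=|w|$, and
\[ m(z,w)^2\le\frac12\Big(\frac{|z+w|^2}4+|zw|\Big)
=\Big(\frac{|z|+|w|}2\Big)^2-\frac{|z-w|^2}8~. \]
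Let $x=\varphi(0)$. Pointwise, $|x|\le\oint m(\varphi,x)$, and therefore
$\norm x^q\le\oint\norm{m(\varphi,x)}^q$. Since
$(a^q+b^q)^{1/q}\le(a^2+b^2)^{1/2}$, the $q$-concavity gives
\[ \norm{m(\varphi,x)}^q+8^{-q/2}\norm{\varphi-x}^q
\le\Big\Vert\frac{|\varphi|+|x|}2\Big\Vert^q\le\frac{\norm\varphi^q+\norm x^q}2~. \]
Now average over the circle.
\end{proof}

Substituting these two bounds on $\rho_X$ into (\ref{eq:body}), we obtain
Corollary~\ref{cor:examples}.

\begin{proof}[Proof of Corollary \ref{cor:cotype}]
We use the following facts from \cite[\S\S1.d, 1.f]{LT}. A lattice of finite
cotype has an equivalent lattice norm which is $q$-concave with constant one,
for some $2\le q<\infty$. A lattice without finite cotype contains the spaces
$\ell_\infty^n$ uniformly, spanned by disjoint vectors.

In the first case, the new norm has the L\'evy property by
Lemma~\ref{lem:lattice} and Theorem~\ref{thm:body}. In the second case, for any
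equivalent norm there are $M$ and subspaces of every dimension $n$ whose balls
satisfy $P\subset K\subset MP$, where $P$ is the unit polydisc. The differential
entropy of $\lambda$ is at least $n\log\pi$. By subadditivity, some coordinate
$z_j$ has entropy at least $\log\pi$, and comparison with the Gaussian gives
$\int|z_j|^2d\lambda\ge1/e$. Thus $\re z_j$ is $M$-Lipschitz, bounded by $M$, and
has median zero and second moment at least $1/(2e)$. This excludes the L\'evy
property.
\end{proof}

\subsection{Real spaces}

Let $f$ be an even log-concave probability density on $\RR^n$. By a theorem of
K.~Ball \cite{Ball}, the formula
$\norm x_f=(n\int_0^\infty f(tx)t^{n-1}dt)^{-1/n}$ defines a norm. The following
is \cite[Theorem 1.5]{MS}.

\begin{thm*}[Milman--Sodin]
There is a map pushing $f(x)\,dx$ forward to the uniform measure on the unit ball
of $\norm{\cdot}_f$, whose Lipschitz constant in this norm is at most
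$Cf(0)^{1/n}$.
\end{thm*}

\begin{proof}[Proof of Corollary \ref{cor:real}]
Consider $X=E+iE$ inside the complex trace class or the complexified lattice.
Its ball satisfies (\ref{eq:q}). Conjugation is an isometry, so
$\re:X\to E$ is a contraction. The image of $\lambda$ under $\re$ has an even
log-concave density $f(x)$, proportional to the volume of
$\{y\in E\,;\,\norm{x+iy}<1\}$. It vanishes for $\norm x\ge1$, and otherwise
\[ (1-\norm x)^nf(0)\le f(x)\le f(0)~. \]
Since $n\int_0^1(1-t)^nt^{n-1}dt=\binom{2n}n^{-1}\ge4^{-n}$, the norm
$\norm{\cdot}'=f(0)^{1/n}\norm{\cdot}_f$ lies between $\norm{\cdot}$ and
$4\norm{\cdot}$. Let $T$ be the map in the theorem above. Then
$f(0)^{-1/n}\,T\circ\re$ is $4C$-Lipschitz from $X$ to $(E,\norm{\cdot}')$, and
pushes $\lambda$ forward to the uniform measure on the unit ball of
$\norm{\cdot}'$. Hence (\ref{eq:q}) is inherited, with another universal constant.
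\end{proof}

\subsection{Proof of Theorem \ref{thm:Lr}}

Let $a=r^2/32$ and
\[ m(z,w)=(1-a)|zw|^{r/2}+a\Big|\frac{z+w}2\Big|^r~,\qquad
J(z,w)=\frac{|z-w|^2}{\max(|z|,|w|)^{2-r}}~, \]
with $J(0,0)=0$. We claim that
\begin{equation}\label{eq:scalar}
m(z,w)\le\frac{|z|^r+|w|^r}2-\frac{r^3}{256}J(z,w)~.
\end{equation}
By symmetry and homogeneity, assume $w=1$ and $t=|z|\le1$. Put $\gamma=t-\re z$
and $\sigma=(1+t)/2\in[\frac12,1]$, so that $J=(1-t)^2+2\gamma$ and
$|(z+1)/2|^2=\sigma^2-\gamma/2$. First,
\[ \frac{1+t^r}2-t^{r/2}=\frac{(1-t^{r/2})^2}2\ge\frac{r^2}8(1-t)^2~. \]
Next, $\sigma^r-t^{r/2}\le\sigma^r(1-t/\sigma^2)\le(1-t)^2$, and by concavity
$(\sigma^2-\gamma/2)^{r/2}\le\sigma^r-r\gamma/4$. Hence
\[ \frac{1+t^r}2-\Big|\frac{z+1}2\Big|^r\ge\frac{r\gamma}4-(1-t)^2~. \]
Adding the last two displays with weights $1-a$ and $a$ proves (\ref{eq:scalar}).

The function $\norm{\cdot}_r^r$ is continuous and psh, so the unit ball $K$ is
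pseudoconvex. Let $\varphi$ be a disc in $K$ with centre $x$. As $m$ is
subharmonic in $z$, we have $\norm x_r^r\le\oint\int m(\varphi,x)$, the inner
integral being over the underlying measure space. So (\ref{eq:scalar}) gives
\[ \oint\int J(\varphi,x)\le128\,r^{-3}(1-\norm x_r^r)
\le128\,r^{-3}(1-\norm x_r)~. \]
Since $\int\max(|\varphi|,|x|)^r\le2$, H\"older's inequality yields
\[
\oint\norm{\varphi-x}_r^r\le C_r(1-\norm x_r)^{r/2}
\le C_r\Big(\frac pn\Big)^{r/2}\Big(1+\frac{n(1-\norm x_r)}p\Big)
\]
for every $p>0$, where $C_r$ depends only on $r$. Thus (\ref{eq:disc}) holds for
the metric
\[ d(x,y)=\frac{p\,\norm{x-y}_r^r}{C_r(p/n)^{r/2}}~. \]
If $\lambda(A_\eps)<1$, define $p\ge\log2$ by $e^{-p}=1-\lambda(A_\eps)$. Applying
Proposition~\ref{prop:ball} to $A$ and the complement of $A_\eps$, we get
$\eps^r\le50\,C_r(p/n)^{r/2}$, that is, $p\ge c_rn\eps^2$. \qed

\end{document}
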